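\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts, mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ax}{Ax}

\begin{document}

\title[Subgroup actions on $\R$-trees]{On subgroup actions in $\R$-trees with trivial arc stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a countable group $G$ act on an $\R$-tree $T$ with trivial arc stabilizers, and let $H \leq G$ be generated by $r$ subgroups, each cyclic or elliptic. We show that if the action is indecomposable and $T$ is not a line, then either $H$ acts discretely on its minimal subtree or $H$ has index at most $6(r-1)$ in $G$; the factor $6$ is optimal. We also characterize the subgroups $H$ that act indiscretely when no mixing hypothesis is made on $T$, and we bound the number of translates of a minimal subtree with dense orbits that can share an arc. This generalizes a theorem of Reynolds on finitely generated subgroups of free groups acting on indecomposable trees in the boundary of Outer space.
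\end{abstract}

\maketitle

\section{Introduction}

Consider an isometric action $G \acts T$ of a countable group on an $\R$-tree. Given a subgroup $H$ with minimal invariant subtree $T_H$, one would like to tell from the position of $H$ in $G$ whether the action $H \acts T_H$ is discrete. We answer this question for actions with trivial arc stabilizers and for the following class of subgroups.

\begin{defn}\label{D.FT}
Let $r \geq 1$. A subgroup $H \leq G$ has \emph{relative rank at most $r$} if it is generated by $r$ subgroups, each of which is cyclic or fixes a point of $T$. It has \emph{finite type} if this holds for some $r$.
\end{defn}

Finitely generated subgroups have finite type, but a subgroup of finite type need not be finitely generated, even when $G$ is free.

Say that two subtrees \emph{overlap} if they share a non-degenerate arc. The action is \emph{indecomposable} \cite{Gui08} if $T$ is not a point and, given non-degenerate arcs $I$ and $J$, one can cover $J$ by a finite sequence of translates of $I$ in which consecutive terms overlap. Reynolds \cite{Rey11} proved that for an indecomposable very small action of the free group $F_n$, a finitely generated subgroup acts indiscretely on its minimal subtree exactly when it has finite index. Such actions have trivial arc stabilizers. We show that nothing needs to be assumed about the group:

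\vspace{.2cm}

\noindent \textbf{Theorem~\ref{T.Main}.} \emph{Let $G \acts T$ be an indecomposable action of a countable group with trivial arc stabilizers, where $T$ is not a line. Let $H \leq G$ have relative rank at most $r$. Then $H \acts T_H$ is indiscrete if and only if $H$ has finite index in $G$, and in that case $[G:H] \leq 6(r-1)$.}

\vspace{.2cm}

Lines have to be excluded, and the factor $6$ cannot be lowered (Remark~\ref{R.Sharp}). After dividing by the kernel, the theorem applies to any indecomposable action with a stable arc, other than an action on a line (Remark~\ref{R.Stable}). The hypothesis of indecomposability can be removed as well:

\vspace{.2cm}

\noindent \textbf{Theorem~\ref{T.Cover}.} \emph{Let $G \acts T$ be an action of a countable group with trivial arc stabilizers, and let $H \leq G$ have relative rank at most $r$. Then $H \acts T_H$ is indiscrete if and only if there is a non-degenerate subtree $Y \subseteq T$ such that:
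\begin{enumerate}
 \item[(a)] distinct $G$-translates of $Y$ do not overlap;
 \item[(b)] $H \cap \Stab(Y)$ acts on $Y$ with dense orbits;
 \item[(c)] $Y$ is a line, or $H \cap \Stab(Y)$ has index at most $6(r-1)$ in $\Stab(Y)$.
\end{enumerate}}

\vspace{.2cm}

Both results come from a bound on multiplicities (Theorem~\ref{T.Mult}). Call a line in $T$ \emph{axial} if its stabilizer acts on it with dense orbits. If $H$ acts on $T_H$ with dense orbits, then an arc that overlaps no axial line lies in $gT_H$ for at most $6(r-1)$ cosets $gH$. One consequence is that two subgroups of finite type acting indecomposably on overlapping subtrees, other than lines, are commensurable (Corollary~\ref{C.Overlap}). Another is a description of the subgroups that carry a leaf of the dual lamination of an arbitrary free $F_n$-tree with dense orbits (Corollary~\ref{C.Free}).

The model for Theorem~\ref{T.Cover} is a measured lamination on a surface. A finitely generated subgroup acts indiscretely on the dual tree precisely when it virtually contains the fundamental group of the subsurface filled by a minimal component that is not a closed curve; the subtree $Y$ is then dual to a lift of that component. For filling laminations this goes back to Scott--Swarup \cite{SS90}. The case of stable trees of fully irreducible automorphisms of $F_n$ is due to Bestvina--Feighn--Handel \cite{BFH97}, and Reynolds's theorem contains it.

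That theorem has since been used to study dual laminations \cite{CHR15} and arational trees \cite{Rey12}. When $G=F_n$ and $H$ is finitely generated, a form of Theorem~\ref{T.Cover} without the index bound can be extracted from the arguments of \cite{Rey11, Rey12}. The theory of very small trees, laminations and arational trees has been carried over to free products by Horbez and Guirardel--Horbez \cite{Hor17, GH19}, but we know of no earlier version of either theorem for general subgroups in that setting. Our results apply to every tree with dense orbits in the closure of the outer space of a free product of countable groups, and to every subgroup of finite Kurosh rank.

The proof in \cite{Rey11} rests on Marshall Hall's theorem, which is not available for the groups considered here. We use instead the amenability of the action of $G$ on $T$ with its length measure. This fact has its roots in \cite{GLP94} and appears in a stronger form in recent work of Ozawa \cite{Oza26}. In the manner of Zimmer and Adams \cite{Zim78, Ada90}, it lets us attach to almost every $x \in T$ a probability measure on the compactification of a Grushko tree. If $x$ is recurrent under a conjugate of $H$, this measure lives on the closure of the minimal subtree of that conjugate. So either these minimal subtrees share an edge, and their number can be bounded, or the measure sits at a vertex. In the second case Guirardel's structure theorem \cite{Gui08} reduces the problem to $2$-orbifolds, where an estimate of $\ell^2$-Betti numbers gives the same bound.

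\section{Background}

In this section we fix conventions, state the structure theorem that we need, and prove three counting lemmas.

\subsection{Trees and Subgroups of Finite Type}

All groups are countable, and actions on simplicial trees have no inversions. An \emph{arc} is a segment $[x,y]$ with $x \neq y$. A \emph{direction} at $x \in T$ is a component of $T - \{x\}$, and $x$ is a \emph{branch point} if there are at least three of them. We write $\Stab$ for setwise stabilizers. Finite groups count as virtually cyclic.

From now on $G \acts T$ has \emph{trivial arc stabilizers}: no non-trivial element fixes an arc pointwise. Then $G$ acts freely on the set of directions. A non-trivial elliptic element $g$ has a unique fixed point. This point is the midpoint of every segment $[x,gx]$, so it lies in every $g$-invariant subtree. A product of non-trivial elliptic elements with distinct fixed points is hyperbolic. Hence a subgroup $H$ either is \emph{elliptic}, in which case $T_H$ denotes a fixed point, or has a minimal invariant subtree $T_H$, the union of the axes of its hyperbolic elements. The action $H \acts T_H$ is \emph{discrete} if all its orbits are discrete subsets.

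Nothing is lost by replacing $T$ with $T_G$. We therefore assume that $T$ is the union of an increasing sequence of finite subtrees $K_n$ (convex hulls of finite sets).

A subgroup $H$ of relative rank at most $r$ has a \emph{generating system} $(P_1,\dots,P_p;a_1,\dots,a_q)$ of \emph{size} $p+q=r$. Here the $P_i$ are non-trivial elliptic subgroups and the $a_j$ are elements, and together they generate $H$. Once a system is fixed, an action of $H$ on a simplicial tree $S$ is called \emph{relative} if each $P_i$ fixes a vertex. In that case $H$ fixes a vertex or has a minimal subtree with finite quotient. For a relative action with finite quotient, each vertex stabilizer is generated by finitely many elements, finitely many edge stabilizers, and finitely many conjugates of the $P_i$ \cite[Lemma 1.12]{Gui08}.

\subsection{Free Splittings}

\begin{lemma}\label{L.Count}
Let $H$ have a generating system of size $r$.
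\begin{enumerate}
 \item[(i)] If $H = A_1 \ast \dots \ast A_k \ast F_b$, where the $A_j$ are non-trivial and each $P_i$ is conjugate into some $A_j$, then $k+b \leq r$.
 \item[(ii)] In a minimal relative action $H \acts S$ with trivial edge stabilizers, there are at most $6(r-1)$ orbits of oriented edges whose origin has valence at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Kill the factors $A_j$ that contain a conjugate of some $P_i$; there are at most $p$ of them. The quotient is generated by $q$ elements, so $k-p+b \leq q$ by Grushko's theorem.

(ii) Assume that $S$ is not a point. Let $b$ be the first Betti number of $S/H$ and $k$ the number of its vertices with non-trivial group. A vertex of $S/H$ of degree $d$ with trivial group has $d \geq 2$ by minimality, and contributes at most $3(d-2)$ to the count. Any other vertex contributes at most $d \leq 3(d-2)+4$. The numbers $d-2$ sum to $2b-2$, so the total is at most $6b-6+4k$, and (i) applies.
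\end{proof}

\subsection{Graphs of Actions}

A \emph{transverse covering} of a tree is an invariant family of closed non-degenerate subtrees, no two of which overlap, such that every arc is covered by finitely many members. Its \emph{skeleton} is the simplicial tree with a vertex for each member $Y$, a vertex for each point $x$ lying in more than one member, and an edge whenever $x \in Y$. A subgroup that fixes a point of the tree fixes a vertex of the skeleton.

Say that $Q \acts Y$ is of \emph{surface type} if $Q$ is the fundamental group of a compact hyperbolic $2$-orbifold, possibly with boundary, and $Y$ is dual to an arational measured foliation on it. Such an action is indecomposable, has virtually cyclic point stabilizers, and $Y$ is not a line. The next statement is the case of trivial arc stabilizers in the relative version of Guirardel's theorem, which extends work of Rips and Sela.

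\begin{theorem}\label{T.Gui}\cite[Theorem 5.1]{Gui08}
Let $L \leq G$ be non-elliptic, with a fixed generating system. Suppose that $L$ has no non-trivial relative action on a simplicial tree with trivial edge stabilizers. Then $T_L$ has an $L$-invariant transverse covering such that, for each member $Y$ with stabilizer $L_Y$ in $L$, either $Y$ is a line on which $L_Y$ has dense orbits, or $L_Y \acts Y$ is of surface type.
\end{theorem}

The simplicial pieces allowed in \cite{Gui08} do not occur here, since an edge in one of them would give a relative splitting over the trivial group.

\begin{lemma}\label{L.Sixth}
If $Q \acts Y$ is of surface type with trivial arc stabilizers, then $\chi(Q) \leq -1/6$.
\end{lemma}

\begin{proof}
Let $Q_0 \leq Q$ be torsion-free of finite index $n$; it acts minimally on $Y$. We claim that there are at most $6|\chi(Q_0)|$ orbits under $Q_0$ of directions at branch points.

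If $Q_0$ is free, we use the Gaboriau--Levitt inequality \cite{GL95}. Let $d(x)$ be the number of $\Stab(x)$-orbits of directions at $x$, with stabilizers taken in $Q_0$, and put $i(x)=2\,\mathrm{rk}\Stab(x)+d(x)-2 \geq 0$. The inequality says that $\sum_{x \in Y/Q_0} i(x) \leq 2|\chi(Q_0)|$. At a branch point $d(x) \leq 3i(x)$, which gives the claim.

If $Q_0$ is a closed surface group, each direction at a branch point comes from a sector at a singularity of the foliation. The numbers of prongs $m_j \geq 3$ satisfy $\sum(m_j-2)=2|\chi(Q_0)|$, so $\sum m_j \leq 6|\chi(Q_0)|$.

Now $Y$ has a branch point and $Q$ acts freely on directions. Hence $n \leq 6|\chi(Q_0)| = 6n|\chi(Q)|$.
\end{proof}

The following estimate is a standard kind of computation with $\ell^2$-cocycles; compare \cite{PT11}.

\begin{lemma}\label{L.Euler}
Let $H$ have a generating system of size $r$ and a relative action on a simplicial tree with virtually cyclic edge stabilizers. Let $w_1,\dots,w_k$ be vertices in distinct orbits whose stabilizers $H_{w_j}$ are fundamental groups of compact hyperbolic $2$-orbifolds. Suppose that every conjugate of a $P_i$ that fixes some $w_j$ is virtually cyclic. Then $\sum_j |\chi(H_{w_j})| \leq r-1$.
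\end{lemma}

\begin{proof}
Assume $k \geq 1$. Let $\U$ be the algebra of operators affiliated to the group von Neumann algebra of $H$. Right $\U$-modules have a dimension that is additive on short exact sequences, with $\dim \U=1$ \cite[Chapter 8]{Luc02}. Let $H$ act on $\U$ on the left.

If $c \in H$ has infinite order, then $1-c$ is invertible in $\U$. Since restriction to a finite index subgroup is injective in characteristic zero, $H^1(C;\U)=0$ for every virtually cyclic $C \leq H$. The group $H_{w_j}$ acts properly and cocompactly on a contractible $2$-complex, and an orbit of cells with stabilizer of order $m$ contributes dimension $1/m$ to the cochains with values in $\U$. Taking the alternating sum gives $\dim H^1(H_{w_j};\U) \geq |\chi(H_{w_j})|$.

By the Mayer--Vietoris sequence of the action, $H^1(H;\U)$ surjects onto the product of the modules $H^1(H_v;\U)$ over all orbits of vertices. Let $M$ be the submodule of classes that vanish at every orbit of vertices other than those of the $w_j$. Then $\dim M \geq \sum_j |\chi(H_{w_j})|$, and every class in $M$ vanishes on every $P_i$.

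A cocycle representing a class in $M$ is determined by its values on the $a_j$ and its restrictions to the $P_i$. These restrictions are coboundaries, and the coboundaries of $P_i$ form a quotient of $\U$. So such cocycles form a module of dimension at most $q+p=r$. The coboundaries of $H$ form a copy of $\U$, because $H$ has an element of infinite order. Hence $\dim M \leq r-1$.
\end{proof}

\section{Recurrence and Transverse Families}

Let $\mu$ be the length measure on $T$. It is $\sigma$-finite and $G$-invariant, and $G$ acts freely off a countable set. The words \emph{null} and \emph{a.e.} refer to $\mu$.

\subsection{The Recurrent Set}

\begin{defn}
The \emph{recurrent set} $R(H)$ of a subgroup $H \leq G$ consists of the points $x \in T$ such that $\{h \in H : hx \in K_n\}$ is infinite for some $n$. An arc is \emph{$H$-recurrent} if a.e.\ point of it lies in $R(H)$.
\end{defn}

The set $R(H)$ is Borel and does not depend on the choice of the $K_n$. Up to a null set it is the conservative part of $H \acts (T,\mu)$.

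\begin{lemma}\label{L.Rec}
Let $H \leq G$ be any subgroup.
\begin{enumerate}
 \item[(i)] We have $gR(H)=R(gHg^{-1})$. If $H' \leq H$, then $R(H') \subseteq R(H)$, with equality if the index is finite.
 \item[(ii)] If $\varphi \geq 0$ is measurable and $\sum_{h \in H}\varphi(hx)$ is essentially bounded, then $\varphi=0$ a.e.\ on $R(H)$.
 \item[(iii)] Let $E \subseteq T$ be measurable and $A \leq G$, and suppose that $gE \cap E$ is null for all $g \notin A$. Then $R(H) \cap E = R(H \cap A) \cap E$ up to a null set.
 \item[(iv)] Every $H$-invariant subtree contains a.e.\ point of $R(H)$. If $H$ is elliptic or virtually cyclic, then $R(H)$ is null.
 \item[(v)] If a.e.\ point of an $H$-invariant subtree $Y$ lies in $R(H)$, then $H$ acts on $Y$ with dense orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and the pigeonhole principle. For (ii), invariance of $\mu$ gives
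$$\int_T \varphi(x)\, \#\{h \in H : hx \in K_n\}\, d\mu(x) = \int_{K_n} \sum_{h \in H} \varphi(h^{-1}y)\, d\mu(y) < \infty .$$

(iii) The set $E - R(H \cap A)$ is covered by the countably many sets
$$W=\{x \in E \cap K_n : \#\{a \in H \cap A : ax \in K_n\} \leq k\}.$$
For a.e.\ $y$, if $h_1y,\dots,h_my \in W$ with the $h_j \in H$ distinct, then every $h_jh_1^{-1}$ lies in $A$, so $m \leq k$. By (ii), $W \cap R(H)$ is null.

(iv) Let $Z$ be an invariant subtree. A point at distance $t>0$ from $Z$ has trivial stabilizer in $H$, and an arc contains at most two points at distance $t$ from $Z$. So $R(H) \subseteq \overline{Z}$, and $\overline{Z}-Z$ meets each arc in at most two points. This proves the first claim and the elliptic case. A hyperbolic element acts properly on its axis, so the virtually cyclic case follows using (i).

(v) Fix $o \in Y$ and put $f(x)=d(x,Ho)$; this function is invariant and $1$-Lipschitz. Suppose that $f(y)>0$ for some $y \in Y$. For each $t \in (0,f(y)]$ take the first point of $[o,y]$ at which $f=t$, and let $W$ be the set of these points. It is Borel, and it has positive measure because $f(W)$ is an interval. Each orbit meets $W$ at most once, which contradicts (ii).
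\end{proof}

The next result is a variant of Levitt's decomposition theorem \cite{Lev94}. We give a direct proof, since our subgroups need not be finitely generated.

\begin{prop}\label{P.Levitt}
Let $H \leq G$ have finite type.
\begin{enumerate}
 \item[(i)] If $H$ acts on $T_H$ with dense orbits, then every arc of $T_H$ is $H$-recurrent.
 \item[(ii)] The following are equivalent: $H \acts T_H$ is indiscrete; $T_H$ contains an $H$-recurrent arc; $R(H)$ is not null.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $H$ is not elliptic. Fix a generating system of size $r$ and a point $o \in T_H$. Let $o_i \in T_H$ be the fixed point of $P_i$, and put $V=H\{o,o_1,\dots,o_p\}$. Let $\sigma_1,\dots,\sigma_r$ be the segments $[o,o_i]$ and $[o,a_jo]$. The graph with vertex set $V$ and an edge joining the endpoints of each $h\sigma_j$ is connected. Hence the segments $h\sigma_j$ cover $T_H$. Put $E(x)=\{(h,j) : x \in h\sigma_j\}$, and note that $x \in R(H)$ if $E(x)$ is infinite.

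Call a non-empty open segment of $T_H$ \emph{bare} if it contains no point of $V$ and no branch point of $T_H$. A bare segment is open in $T_H$, and it is contained in every $h\sigma_j$ that it meets. So each bare segment lies in a maximal one, and distinct maximal ones are disjoint.

\emph{Claim 1: an arc $I \subseteq T_H$ that is not $H$-recurrent contains a bare segment.} The set $E(x)$ is finite for uncountably many $x \in I - V$, so two such points $x \neq y$ have $E(x)=E(y)$. Let $U$ be the component of $T_H-\{x,y\}$ containing $(x,y)$. The endpoints of a segment $h\sigma_j$ through $x$ and $y$ lie outside $U$. If $U$ met $V$, then by connectedness some $h\sigma_j$ would have exactly one endpoint in $U$. It would contain exactly one of $x$ and $y$, which is impossible. So $U$ misses $V$, and every $h\sigma_j$ that meets $U$ meets it in $(x,y)$. Thus $U=(x,y)$, and this segment is bare.

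A bare segment is an open set missing $Ho$, so Claim 1 proves (i).

\emph{Claim 2: there are finitely many orbits of maximal bare segments.} Take $k$ such orbits. An arc meets only finitely many of their members, since it contains all but at most two of those it meets. Collapsing each component of the complement of their union to a point therefore gives a simplicial tree. After we subdivide its edges at their midpoints, $H$ acts on this tree minimally, relatively, and with trivial edge stabilizers.

Consider a vertex that comes from a component $Z$. It has valence at least two by minimality. Suppose that it has valence two, with adjacent bare segments $W$ and $W'$, and that $Z$ misses $V$. Then every $h\sigma_j$ that meets $Z$ crosses both $W$ and $W'$. So $W \cup Z \cup W'$ is bare, contrary to maximality. Hence at most $p+1$ orbits of components give vertices of valence two, and Lemma~\ref{L.Count} yields $k \leq 6(r-1)+2(p+1)$.

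We now prove (ii). Suppose that $T_H$ has no $H$-recurrent arc. By Claim 1, every arc contains a bare segment. By Claim 2, every arc meets only finitely many maximal ones. So these cover all but finitely many points of each arc. Thus $T_H$ is a simplicial tree with finitely many orbits of edges, and the action is discrete.

If there is an $H$-recurrent arc, then $R(H)$ is not null. Finally, if $R(H)$ is not null, then it contains a point of $T_H$ with trivial stabilizer. The orbit of this point has infinitely many points in a compact set, so it is not discrete.
\end{proof}

\subsection{Transverse Families}

A \emph{transverse family} is an invariant collection of proper non-degenerate subtrees, no two of which overlap. The following way of producing one is taken from \cite{Rey11}, where it occurs in an argument credited to Guirardel. For an arc $J$ and a subgroup $A$, let $A[J]$ be the group generated by the elements $a \in A$ such that $aJ$ overlaps $J$. Put $Y[J]=G[J] \cdot J$.

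\begin{lemma}\label{L.TF}
The set $Y[J]$ is a subtree with stabilizer $G[J]$, and its distinct translates do not overlap. If $A \leq G$ acts indecomposably on a subtree $Y$ containing $J$, then $A[J]=A$ and $Y=A \cdot J$.
\end{lemma}

\begin{proof}
The set $Y[J]$ is connected. If $gY[J]$ overlaps $Y[J]$, then by countability $ghJ$ overlaps $h'J$ for some $h,h' \in G[J]$, so $g \in G[J]$.

For the second statement, let $a \in A$ and choose an arc of $Y$ overlapping both $J$ and $aJ$. Cover it by $a_1J,\dots,a_mJ$, with $a_i \in A$ and consecutive terms overlapping. All the $a_i$ lie in one left coset of $A[J]$. Each of $J$ and $aJ$ overlaps some $a_iJ$, so this coset contains both $1$ and $a$. The equality $Y=A \cdot J$ is part of the definition.
\end{proof}

Let $\Ax$ denote the union of the axial lines of $G \acts T$. Each of them is the axis of an element, so there are countably many.

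\begin{lemma}\label{L.Axial}
Distinct axial lines do not overlap. If $A \leq G$ acts indecomposably on a subtree $Y$ that overlaps an axial line $\ell$, then $Y=\ell$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be overlapping axial lines. Choose hyperbolic elements $a$ and $b$ with these axes and with translation lengths much smaller than the overlap. Their commutator fixes an arc, so it is trivial, and hence $\ell=\ell'$.

For the second statement take an arc $J \subseteq Y \cap \ell$. The generators of $A=A[J]$ preserve $\ell$, so $Y=A \cdot J \subseteq \ell$. A proper subinterval of a line has at most two isometries, so $Y=\ell$.
\end{proof}

Fix a subgroup $H$. For a point $x$ and an arc $J$, define subsets of $G/H$ by
$$\Omega(x)=\{gH : x \in gR(H)\}, \qquad \Omega(J)=\{gH : J \text{ is } gHg^{-1}\text{-recurrent}\}.$$
Both depend equivariantly on their arguments. We call $|\Omega(x)|$ the \emph{multiplicity} of $H$ at $x$. The next lemma turns bounds on multiplicity into bounds on index.

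\begin{lemma}\label{L.Index}
Let $I$ be an $H$-recurrent arc, and suppose that $|\Omega(x)| \leq N < \infty$ for a.e.\ $x \in I$. Then there is an arc $J \subseteq I$ such that $H \cap G[J]$ has index at most $N$ in $G[J]$.
\end{lemma}

\begin{proof}
Every arc $J \subseteq I$ satisfies $H \in \Omega(J)$ and $|\Omega(J)| \leq N$. Choose $J$ with $|\Omega(J)|$ maximal. Then $\Omega(J')=\Omega(J)$ for all arcs $J' \subseteq J$. If $gJ$ overlaps $J$, it follows that
$$g\Omega(J)=\Omega(gJ)=\Omega(gJ \cap J)=\Omega(J).$$
So $G[J]$ preserves $\Omega(J)$, and the $G[J]$-orbit of the coset $H$ has at most $N$ elements.
\end{proof}

\subsection{Equivariant Measures}

The following lemma is a form of the amenability of $G \acts (T,\mu)$; see \cite{GLP94} and \cite{Oza26} for the underlying idea. We include the short proof.

\begin{lemma}\label{L.Amen}
Let $G$ act by homeomorphisms on a non-empty compact metrizable space $X$. There is a measurable map $x \mapsto \nu_x$ from $T$ to the probability measures on $X$ such that $\nu_{gx}=g\nu_x$ for all $g \in G$ and a.e.\ $x$.
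\end{lemma}

\begin{proof}
Up to a countable set, $T$ is a disjoint union of countably many open segments $I_i$. Embed these isometrically and disjointly in $\R$. Each $g \in G$ agrees on each interval $I_i \cap g^{-1}I_j$ with an isometry of $\R$. These isometries generate a countable solvable group. Off a null set, the orbit relation of a countable amenable group is an increasing union of Borel equivalence relations with finite classes \cite{CFW81}. This property passes to subrelations, so it holds for the orbit relation of $G \acts T$. Let $[x]_n$ denote the class of $x$ in the $n$th finite relation.

Fix $\xi \in X$, and let $\nu^n_x$ be the average of the Dirac masses at $g\xi$ over the elements $g$ with $g^{-1}x \in [x]_n$. For each $g$ and a.e.\ $x$, we have $\nu^n_{gx}=g\nu^n_x$ as soon as $gx \in [x]_n$, hence for all large $n$. Let $\nu$ be a weak-$*$ accumulation point of $(\nu^n)$ in the dual of $L^1(T;C(X))$. It takes values in probability measures, and it is equivariant by dominated convergence.
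\end{proof}

\section{Subgroup Actions}

\subsection{Actions of Surface Type}

We first recover the classical surface case (compare \cite{SS90}) in the form that we need.

\begin{lemma}\label{L.Surface}
Let $Q \leq G$ preserve a subtree $Y$, with $Q \acts Y$ of surface type. If $A \leq Q$ is finitely generated and $R(A)$ is not null, then $A$ has finite index in $Q$.
\end{lemma}

\begin{proof}
Realize $Q$ as a convex cocompact group of isometries of $\mathbb{H}^2$. Then $A$ is convex cocompact too; let $\Lambda$ be its limit set. Apply Lemma~\ref{L.Amen} to the actions of $Q$ on $T$ and on $\partial\mathbb{H}^2$.

The action of $A$ on $\partial\mathbb{H}^2-\Lambda$ is proper. So for a compact set $C \subseteq \partial\mathbb{H}^2-\Lambda$, the sum $\sum_{a \in A}\nu_{ax}(C)=\sum_{a \in A}\nu_x(a^{-1}C)$ is bounded. By Lemma~\ref{L.Rec}(ii), $\nu_x(\Lambda)=1$ for a.e.\ $x \in R(A)$. Hence, for a.e.\ $x$, the sets $g\Lambda$ with $g \in Q$ and $x \in gR(A)$ have a common point.

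Fix $z \in \mathbb{H}^2$. There is $D$ such that every geodesic ray ending in $\Lambda$ eventually stays within distance $D$ of $Az$. If $g_1\Lambda,\dots,g_m\Lambda$ have a common point, then some ball of radius $D$ meets all the sets $g_iAz$. For distinct cosets $g_iA$, this gives $m \leq N:=\#\{g \in Q : d(z,gz) \leq 2D\}$.

So the multiplicity of $A$ as a subgroup of $Q$ is at most $N$ a.e. By Proposition~\ref{P.Levitt} there is an $A$-recurrent arc in $T_A \subseteq Y$. Lemma~\ref{L.Index}, applied in $Q$, gives an arc $J \subseteq Y$ such that $A \cap Q[J]$ has finite index in $Q[J]$. By Lemma~\ref{L.TF}, $Q[J]=Q$.
\end{proof}

\subsection{Bounding the Multiplicity}

\begin{theorem}\label{T.Mult}
If $H \leq G$ has relative rank at most $r$, then $|\Omega(x)| \leq 6(r-1)$ for a.e.\ $x \in T-\Ax$.
\end{theorem}

\begin{proof}
Assume $H \neq \{1\}$, and fix a generating system $(P_1,\dots,P_p;a_1,\dots,a_q)$ of size $r$. Any finite set of cosets of $H$ lies in a subgroup generated by $H$ and finitely many elements. There are countably many such subgroups, and their axial lines are axial for $G$. So we may assume that $G$ has a generating system with the same groups $P_i$.

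\emph{Step 1: two splittings of $G$.} Consider the decompositions $G=G_1 \ast \dots \ast G_k \ast F_b$ in which the $G_j$ are non-trivial and each $P_i$ is conjugate into some $G_j$. By Lemma~\ref{L.Count}(i), we can choose one that maximizes $2b+k$. Let $S$ be a Bass--Serre tree for it, with trivial edge stabilizers.

Each non-trivial vertex stabilizer $G_v$ is a retract of $G$. So it has a generating system whose elliptic subgroups are conjugates of the $P_i$, one for each $P_i$ that is conjugate into $G_v$. A non-trivial relative splitting of $G_v$ over the trivial group would increase $2b+k$. Hence, whenever $G_v$ is not elliptic in $T$, Theorem~\ref{T.Gui} gives a transverse covering $\mathscr{Y}_v$ of $T_{G_v}$. We choose these coverings equivariantly.

Replace each such vertex $v$ by the skeleton of $\mathscr{Y}_v$, and reattach the edges of $S$ equivariantly; this is possible because their stabilizers are trivial. We obtain a relative action of $G$ on a tree $\widehat{S}$. Each edge stabilizer of $\widehat{S}$ is trivial or is a point stabilizer for the action on a member of some $\mathscr{Y}_v$. In particular, it is virtually cyclic.

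\emph{Step 2: measures on $S$.} Let $\overline{S}$ be the set of vertices and ends of $S$, with the topology generated by half-trees. It is compact and metrizable, being a closed subset of the space of orientations of the edges of $S$. Let $x \mapsto \nu_x$ be the map given by Lemma~\ref{L.Amen} for $X=\overline{S}$.

Let $S_H$ be the minimal $H$-invariant subtree of $S$, which may be a single vertex. For $\omega=gH$ put $S_\omega=gS_H$. Suppose that an edge $e$ has exactly one endpoint in $S_H$, and let $B \subseteq \overline{S}$ be the half-tree that $e$ separates from $S_H$. As $H$ acts freely on edges, the sets $hB$ with $h \in H$ are pairwise disjoint. Thus $\sum_{h \in H}\nu_{hx}(B) \leq 1$, and Lemma~\ref{L.Rec}(ii) gives $\nu_x(B)=0$ for a.e.\ $x \in R(H)$. These half-trees cover the complement of the set $\overline{S}_H$ of vertices and ends of $S_H$. So, for a.e.\ $x \in T$,
\begin{equation}\label{E.Supp}
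\nu_x(\overline{S}_\omega)=1 \quad \text{for all } \omega \in \Omega(x).
\end{equation}

For a vertex $v$ of $S$, let $E_v$ be the set of $x$ such that $\nu_x$ is the Dirac mass at $v$. Let $E_\infty$ be the complement of $\bigcup_v E_v$. We treat these sets in turn.

\emph{Step 3: the set $E_\infty$.} For a.e.\ $x \in E_\infty$, (\ref{E.Supp}) shows that the sets $\overline{S}_\omega$ with $\omega \in \Omega(x)$ have an end or two vertices in common. So any finitely many of the trees $S_\omega$ share an edge. If an oriented edge $e$ lies in $g_1S_H,\dots,g_mS_H$ and the cosets $g_iH$ are distinct, then the edges $g_i^{-1}e$ of $S_H$ lie in distinct $H$-orbits. Since $S_H/H$ is finite, $\Omega(x)$ is finite for a.e.\ $x \in E_\infty$.

Let $\Omega_0 \subseteq G/H$ be a non-empty finite set such that $E=\{x \in E_\infty : \Omega(x)=\Omega_0\}$ is not null. There are countably many finite sets, so it suffices to show that $|\Omega_0| \leq 6(r-1)$. Let $A$ be the setwise stabilizer of $\Omega_0$. We have $E \subseteq R(G)$, and $gE \cap E=\emptyset$ for $g \notin A$. By Lemma~\ref{L.Rec}(iii) and (iv), $A$ is not virtually cyclic.

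The group $A$ preserves the tree $S'=\bigcap_{\omega \in \Omega_0}S_\omega$. This tree contains an edge, and $A$ acts freely on its edges. So $S'$ is not a segment, a ray or a line, and it has an oriented edge $e$ whose origin has valence at least three in $S'$. The edges $g^{-1}e$, one for each $gH \in \Omega_0$, lie in distinct $H$-orbits, and their origins have valence at least three in $S_H$. Lemma~\ref{L.Count}(ii) gives $|\Omega_0| \leq 6(r-1)$.

\emph{Step 4: the sets $E_v$.} For $g \notin G_v$ the set $gE_v \cap E_v$ is null. By Lemma~\ref{L.Rec}(iii), a.e.\ $x \in E_v$ with $\Omega(x) \neq \emptyset$ lies in $R(G_v)$. By Lemma~\ref{L.Rec}(iv), we may assume that $G_v$ is not elliptic and consider only points of $T_{G_v}$. This tree is the union of the countably many members of $\mathscr{Y}_v$, and those that are lines lie in $\Ax$. So fix a member $Y$ of surface type. Let $w$ be the corresponding vertex of $\widehat{S}$, and let $Q \leq G_v$ be its stabilizer.

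For $g \notin Q$, the set $E_v \cap Y$ meets its $g$-translate in a null set. So Lemma~\ref{L.Rec}(iii) shows that, for a.e.\ $x \in E_v \cap Y$,
$$gH \in \Omega(x) \quad \Longrightarrow \quad x \in R(Q \cap gHg^{-1}).$$

We check that $Q \cap gHg^{-1}$ is finitely generated. It is the stabilizer of $w$ for the relative action of $gHg^{-1}$ on $\widehat{S}$. If $w$ lies outside a minimal subtree for this action, then the group fixes an edge, so it is virtually cyclic. Otherwise it is generated by finitely many elements, edge stabilizers, and conjugates of the $P_i$. A conjugate of $P_i$ contained in $Q$ fixes a point of $Y$, so it is virtually cyclic, as are the edge stabilizers. This proves finite generation.

By Lemma~\ref{L.Surface}, for a.e.\ $x \in E_v \cap Y$, every element of $\Omega(x)$ has a finite $Q$-orbit in $G/H$. Let $g_1H,\dots,g_mH$ represent distinct finite $Q$-orbits, of sizes $n_1,\dots,n_m$. The vertices $g_j^{-1}w$ lie in distinct $H$-orbits. The stabilizer of $g_j^{-1}w$ in $H$ is conjugate to a subgroup of index $n_j$ in $Q$. Lemmas~\ref{L.Sixth} and~\ref{L.Euler} now give
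$$\frac{1}{6}\sum_j n_j \leq \sum_j n_j|\chi(Q)| \leq r-1 .$$
So at most $6(r-1)$ cosets have a finite $Q$-orbit, which completes the proof.
\end{proof}

\subsection{Proof of the Main Results}

\begin{theorem}\label{T.Main}
Let $G \acts T$ be an indecomposable action of a countable group with trivial arc stabilizers, where $T$ is not a line. Let $H \leq G$ have relative rank at most $r$. Then $H \acts T_H$ is indiscrete if and only if $H$ has finite index in $G$, and in that case $[G:H] \leq 6(r-1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.Axial} there is no axial line. If $H \acts T_H$ is indiscrete, then Proposition~\ref{P.Levitt} gives an $H$-recurrent arc. By Theorem~\ref{T.Mult} and Lemma~\ref{L.Index}, there is an arc $J$ such that $H \cap G[J]$ has index at most $6(r-1)$ in $G[J]$. By Lemma~\ref{L.TF}, $G[J]=G$.

Conversely, indecomposability implies that every $G$-orbit meets every arc, so $R(G)=T$. If $H$ has finite index, then $R(H)=T$, and Proposition~\ref{P.Levitt} shows that $H \acts T_H$ is indiscrete.
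\end{proof}

\begin{remark}\label{R.Sharp}
The theorem fails for lines, as one sees from $\mathbb{Z}^2 \leq \mathbb{Z}^3 \leq \R$. To see that the factor $6$ is optimal, let $G$ be the fundamental group of the sphere with cone points of orders $2,2,2,3$, so that $\chi(G)=-1/6$. Let $T$ be dual to an arational measured foliation on this orbifold. Arc stabilizers are trivial: this is standard for elements of infinite order, and a rotation preserves at most one regular leaf. A torsion-free subgroup of index $n$ is a closed surface group of rank $r=n/6+2$. So its index is $6(r-2)$, and $r$ can be arbitrarily large.
\end{remark}

\begin{remark}\label{R.Stable}
Let $G \acts T$ be indecomposable, with no assumption on arc stabilizers except that some arc $J$ is \emph{stable}: all its subarcs have the same pointwise stabilizer $N$. The proof of Lemma~\ref{L.TF} still gives $G=G[J]$, and the generators of $G[J]$ normalize $N$. So $N$ fixes $G \cdot J=T$. Every arc overlaps a translate of $J$, so $G/N$ acts with trivial arc stabilizers. Hence, if $T$ is not a line and $H$ has relative rank at most $r$, then either $H \acts T_H$ is discrete or $[G:HN] \leq 6(r-1)$.
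\end{remark}

\begin{theorem}\label{T.Cover}
Let $G \acts T$ be an action of a countable group with trivial arc stabilizers, and let $H \leq G$ have relative rank at most $r$. Then $H \acts T_H$ is indiscrete if and only if there is a non-degenerate subtree $Y \subseteq T$ such that:
\begin{enumerate}
 \item[(a)] distinct $G$-translates of $Y$ do not overlap;
 \item[(b)] $H \cap \Stab(Y)$ acts on $Y$ with dense orbits;
 \item[(c)] $Y$ is a line, or $H \cap \Stab(Y)$ has index at most $6(r-1)$ in $\Stab(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, then $H \cap \Stab(Y)$ is not elliptic, and it acts indiscretely on its minimal subtree, which lies in $T_H$. Conversely, suppose that $H \acts T_H$ is indiscrete, and let $I$ be an $H$-recurrent arc.

First assume that $I$ overlaps an axial line $Y$. Lemma~\ref{L.Axial} gives (a). By Lemma~\ref{L.Rec}(iii) and (iv), $H \cap \Stab(Y)$ is not virtually cyclic. It acts faithfully on the line $Y$, so it has dense orbits there.

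Otherwise $I \cap \Ax$ is countable. Theorem~\ref{T.Mult} and Lemma~\ref{L.Index} give an arc $J \subseteq I$ such that $H'=H \cap G[J]$ has index at most $6(r-1)$ in $G[J]$. By Lemma~\ref{L.TF}, the subtree $Y=Y[J]$ satisfies (a) and (c). By Lemma~\ref{L.Rec}(iii), $J$ is $H'$-recurrent. The set $R(H')=R(G[J])$ is $G[J]$-invariant, so it contains a.e.\ point of $Y$. Now (b) follows from Lemma~\ref{L.Rec}(v).
\end{proof}

Theorem~\ref{T.Mult} also controls how the subtrees of different subgroups meet. In parts (ii) and (iii) below, no finiteness is required of $A$.

\begin{cor}\label{C.Overlap}
Let $H \leq G$ have relative rank at most $r$, and let $A \leq G$ be any subgroup.
\begin{enumerate}
 \item[(i)] If $H$ acts on $T_H$ with dense orbits, then an arc that overlaps no axial line lies in $gT_H$ for at most $6(r-1)$ cosets $gH$.
 \item[(ii)] Suppose that $H$ acts on $T_H$ with dense orbits, and that $A$ acts indecomposably on a subtree $Y$ that overlaps $T_H$ and is not a line. Then $[A:A \cap H] \leq 6(r-1)$.
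 \item[(iii)] The sets $R(H) \cap R(A)$ and $R(H \cap A)$ agree a.e.\ on $T-\Ax$.
\end{enumerate}
In particular, two subgroups of finite type that act indecomposably on overlapping subtrees, other than lines, are commensurable.
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{T.Mult} and Proposition~\ref{P.Levitt}(i).

For (ii), an arc of $Y \cap T_H$ is $H$-recurrent, and it overlaps no axial line by Lemma~\ref{L.Axial}. Theorem~\ref{T.Mult} and Lemma~\ref{L.Index} give a subarc $J$ with $[G[J]:G[J] \cap H] \leq 6(r-1)$. Since $A=A[J] \leq G[J]$, the bound follows.

For (iii), one inclusion is clear. By Theorem~\ref{T.Mult}, a.e.\ point of $R(H)-\Ax$ lies in one of the countably many sets $E=\{x : \Omega(x)=\Omega_0\}$, where $\Omega_0$ is finite and contains the coset $H$. Let $B$ be the setwise stabilizer of $\Omega_0$, so that $B \cap H$ has finite index in $B$. By Lemma~\ref{L.Rec}(iii) and (i), up to null sets,
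$$R(A) \cap E=R(A \cap B) \cap E=R(A \cap B \cap H) \cap E \subseteq R(A \cap H).$$

For the last assertion, an indecomposable action is minimal with dense orbits, so (ii) applies to the two subgroups in either order.
\end{proof}

We end by returning to the space $\overline{cv}_n$ of very small $F_n$-trees. A tree $T \in \overline{cv}_n$ with dense orbits has trivial arc stabilizers \cite{LL03} and a dual lamination $L^2(T)$ \cite{CHL08}. A finitely generated subgroup $H$ \emph{carries} a leaf of $L^2(T)$ if both endpoints of the leaf lie in $\partial H$.

\begin{cor}\label{C.Free}
Let $T \in \overline{cv}_n$ have dense orbits, and let $H \leq F_n$ have finite type. Then $H \acts T_H$ is indiscrete if and only if $H$ contains a finite index subgroup either of $F_n$ or of the stabilizer of a member of a transverse family in $T$. If the action on $T$ is free, this happens if and only if $H$ carries a leaf of $L^2(T)$.
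\end{cor}

\begin{proof}
Virtually abelian subgroups of $F_n$ are cyclic, so there is no axial line. The ``only if'' direction therefore follows from Theorem~\ref{T.Cover}.

Conversely, let $Y$ be $T$ or a member of a transverse family, and suppose that $H$ contains a finite index subgroup of $\Stab(Y)$. By Proposition~\ref{P.Levitt}(i), $R(F_n)$ has full measure. By Lemma~\ref{L.Rec}(iii) and (i), a.e.\ point of $Y$ lies in $R(\Stab(Y)) \subseteq R(H)$. So $H \acts T_H$ is indiscrete.

If the action is free, then $H$ is finitely generated, and indiscreteness is equivalent to carrying a leaf by \cite[Lemma 4.7]{Rey11}.
\end{proof}

\begin{thebibliography}{CFW81}

\bibitem[Ada90]{Ada90} S.~Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[BFH97]{BFH97} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

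\bibitem[CFW81]{CFW81} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[CHL08]{CHL08} T.~Coulbois, A.~Hilion, and M.~Lustig, \emph{$\R$-trees and laminations for free groups II: the dual lamination of an $\R$-tree}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 737--754.

\bibitem[CHR15]{CHR15} T.~Coulbois, A.~Hilion, and P.~Reynolds, \emph{Indecomposable $F_N$-trees and minimal laminations}, Groups Geom. Dyn. \textbf{9} (2015), 567--597.

\bibitem[GL95]{GL95} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 549--570.

\bibitem[GLP94]{GLP94} D.~Gaboriau, G.~Levitt, and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. \textbf{87} (1994), 403--428.

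\bibitem[Gui08]{Gui08} V.~Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 159--211.

\bibitem[GH19]{GH19} V.~Guirardel and C.~Horbez, \emph{Algebraic laminations for free products and arational trees}, Math. Ann. \textbf{375} (2019); arXiv:1709.05664.

\bibitem[Hor17]{Hor17} C.~Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. \textbf{221} (2017); arXiv:1408.0543.

\bibitem[Lev94]{Lev94} G.~Levitt, \emph{Graphs of actions on $\R$-trees}, Comment. Math. Helv. \textbf{69} (1994), 28--38.

\bibitem[LL03]{LL03} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003), 59--72.

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

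\bibitem[Oza26]{Oza26} N.~Ozawa, \emph{Uniform amenability at infinity}, arXiv:2604.22412.

\bibitem[PT11]{PT11} J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. \textbf{185} (2011), 561--592.

\bibitem[Rey11]{Rey11} P.~Reynolds, \emph{On indecomposable trees in the boundary of Outer space}, Geom. Dedicata \textbf{153} (2011), 59--71; numbering as in the February 2010 preprint, arXiv:1002.3141.

\bibitem[Rey12]{Rey12} P.~Reynolds, \emph{Reducing systems for very small trees}, arXiv:1211.3378.

\bibitem[SS90]{SS90} G.~P.~Scott and G.~A.~Swarup, \emph{Geometric finiteness of certain Kleinian groups}, Proc. Amer. Math. Soc. \textbf{109} (1990), 765--768.

\bibitem[Zim78]{Zim78} R.~J.~Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. \textbf{27} (1978), 350--372.

\end{thebibliography}

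\end{document}
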